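\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\cQ{\mathcal{Q}}
\def\pen{\mathsf{pen}}
\def\Var{\mathsf{Var}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Exact Constants and the Price of Adaptation\\ in Shannon Entropy Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study estimation of the Shannon entropy from $n$ i.i.d.\ samples when the distribution has at most $S$ atoms and entropy at most $H$. Han, Jiao, and Weissman found the minimax squared error up to constant factors. We determine it up to a factor $1+o(1)$ as $n,S\to\infty$, with no relation imposed between $n$ and $S$, and uniformly over $H$ bounded away from zero. The result is new even without the entropy constraint. In that case, for $n\gg S/\ln S$, the minimax risk is asymptotic to
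\[
\beta^2\frac{S^2}{(n\ln S)^2}+\frac{\ln^2S}{4n},
\]
where $\beta\approx0.23$ is the constant governing best polynomial approximation of $x\ln x$.

In the undersampled regime we confirm the leading constant $1/2$ conjectured by Han, Jiao, and Weissman. We also disprove the remainder term in their conjecture, by identifying an iterated logarithm that it omits. Finally, we find the exact price of adaptation. Not knowing $H$ costs nothing asymptotically if and only if $S\le n^{1+o(1)}$. Knowing neither $S$ nor $H$ costs a factor of exactly $4$ in the worst case.
\end{abstract}

\section{Introduction}

The Shannon entropy of a discrete distribution $P=(p_1,p_2,\ldots)$ is
\begin{equation}
H(P)\triangleq\sum_i f(p_i),\qquad f(x)\triangleq-x\ln x .
\end{equation}
Suppose that it is to be estimated from $n$ i.i.d.\ samples. When the support size $S$ is fixed, efficiency theory gives both the rate of the best estimator and its constant. When $S$ grows with $n$, the rate is known, but the known upper and lower bounds differ by constant factors. This paper removes those factors.

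\subsection{Existing literature}

The plug-in estimator is consistent in the worst case only if $n\gg S$ \cite{Paninski}. Valiant and Valiant \cite{VV} showed that the optimal sample size has order $S/\ln S$. Jiao, Venkat, Han, and Weissman \cite{JVHW} and Wu and Yang \cite{WY} then proved that the minimax squared error has order $S^2/(n\ln S)^2+(\ln^2S)/n$ for $n\gtrsim S/\ln S$. See \cite{Wang} for a recent account of this line of work.

The closest work to ours is that of Han, Jiao, and Weissman \cite{HJW}. They added the constraint $H(P)\le H$, obtained the order of the minimax risk in all regimes, and showed that the estimator of \cite{JVHW} attains this order without knowing $S$ or $H$. For $S\ln S>e^2nH\ln n$, they conjectured that the square root of the minimax risk equals
\begin{equation}\label{eq:conj}
\frac{H}{2\ln S}\ln\left(\frac{S\ln S}{nH\ln n}\right)+O\left(\frac{H}{\ln S}+\frac{(\ln n)^2}{n}\right).
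\end{equation}

Duality between linear estimators and pairs of priors was developed by Valiant and Valiant \cite{VVlinear} and by Polyanskiy and Wu \cite{PW}, and goes back to the modulus of continuity of Donoho and Liu \cite{DL}. These general results also leave constant factors open. For the $\ell_1$ norm of a bounded Gaussian mean, Cai and Low \cite{CL} obtained an exact constant, expressed through Bernstein's constant for $|x|$. We are not aware of a corresponding result for entropy, or of a resolution of \eqref{eq:conj}. Table~\ref{tab} compares the known rates with our results when there is no entropy constraint.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|l|l|}
\hline
Regime & Known order \cite{JVHW,WY,HJW} & This paper\\ \hline
$n\gg S/\ln S$ & $\frac{S^2}{(n\ln S)^2}+\frac{\ln^2S}{n}$ & $(1+o(1))\big[\frac{\beta^2S^2}{(n\ln S)^2}+\frac{\ln^2S}{4n}\big]$\\ \hline
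$n\sim cS/\ln S$ & $1$ & $\Psi(1/c)^2+o(1)$\\ \hline
$S\sim n^\gamma$, $\gamma>1$ & $\ln^2\frac{S}{n\ln n}$ & $\frac14\big[\ln\frac{S}{e(\gamma-1)n\ln^2n}+o(1)\big]^2$\\ \hline
\end{tabular}
\caption{Minimax squared error over distributions with at most $S$ atoms. See \eqref{eq:Psi} and \eqref{eq:beta} for $\Psi$ and $\beta$.}
\label{tab}
\end{table}

We write $a\lesssim b$ for $a=O(b)$, $a\asymp b$ for $a\lesssim b\lesssim a$, $a\ll b$ for $a=o(b)$, and $a\sim b$ for $a/b\to1$. Also $a\wedge b=\min\{a,b\}$, $\ln_+x=\max\{\ln x,0\}$ and $\sinc x=(\sin x)/x$.

\subsection{Refined minimaxity: exact constants}

A rate does not tell us how many samples a given accuracy requires. Nor does it tell us whether prior knowledge of $S$ or $H$ has any value, since at the level of rates it has none \cite{HJW}. We make three contributions.
\begin{enumerate}
\item We give one formula for the minimax risk that is asymptotically exact in every regime.
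\item In the undersampled regime we compute the next term of the risk, which settles \eqref{eq:conj}.
\item We compute the factor by which the risk must grow when $H$, or both $S$ and $H$, are unknown.
\end{enumerate}

The proofs in \cite{JVHW,WY,HJW} use polynomials of degree $c\ln n$, with a small $c$ for the estimator and a large $c$ for the lower bound. We use instead the Hankel transform $\tau\mapsto\sum_i[1-J_0(2\sqrt{np_i\tau})]$. A Parseval identity shows that the sample determines this transform, to the accuracy we need, exactly up to $\tau\approx\ln(n\wedge S)$. The same cutoff therefore appears in both bounds. The identity comes from the Laguerre expansion of the Poisson kernel. Laguerre polynomials were applied to Poisson mixtures earlier, in \cite{WYsupport,PW}.

\subsection{Mathematical framework and estimator construction}

Let $\cM_S$ be the set of distributions on $\mathbb N$ with at most $S$ atoms, and let $\cM_S(H)=\{P\in\cM_S:H(P)\le H\}$. With exactly $n$ samples, the minimax risk is
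\begin{equation}
R(S,n,H)\triangleq\inf_{\hat H}\sup_{P\in\cM_S(H)}\bE_P\big(\hat H-H(P)\big)^2 .
\end{equation}
Our lower bounds use only the symbols $1,\ldots,S$, so the results also hold when the alphabet is known. As in \cite{HJW}, we assume $H_0\le H\le\ln S$, where $H_0>0$ is an arbitrary fixed constant. Put
\begin{equation}
N=n\wedge S,\quad \ell=\ln N,\quad r=\frac{\ln S}{\ell},\quad A=\frac{H}{\ln S},\quad s=\frac{S}{nA\ell},\quad V=\max_{0\le h\le H}h(\ell-h).
\end{equation}
For $S\ge n$, the number $s$ is the argument of the logarithm in \eqref{eq:conj}. Unless stated otherwise, limits are taken as $N\to\infty$.

Let $X_i$ be the number of occurrences of symbol $i$. Our estimators are built in three steps.

\begin{enumerate}
\item \emph{A pilot estimator.} Define
\begin{equation}
\tilde H\triangleq\sum_{i:X_i\ge1}\frac{X_i}{n}\sum_{j=X_i}^{n-1}\frac1j,\qquad
T(P)\triangleq\sum_{i:p_i>0}p_i\int_{np_i}^\infty\frac{e^{-y}}{y}\,dy .
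\end{equation}
The estimator $\tilde H$ is the digamma estimator studied by Sch\"urmann and by Zhang \cite{Sch,Zhang}. Its bias is $-T(P)+O(1/n)$, so the remaining task is to estimate $T(P)$. Note that $0\le T\le S/n$ on $\cM_S$.

\item \emph{Two envelopes for the bias.} Let $\pi_\lambda=(e^{-\lambda}\lambda^k/k!)_{k\ge0}$, let $\mathbf e_k$ be the $k$-th unit vector, and let $\|\cdot\|$ be the Euclidean norm on sequences. The observed fingerprint and its mean under Poisson sampling are
\[
\hat F\triangleq\sum_i(\mathbf e_{X_i}-\mathbf e_0),\qquad F(P)\triangleq\sum_i(\pi_{np_i}-\mathbf e_0).
\]
A finitely supported candidate $P'$ is charged the penalty
\[
\pen(P')\triangleq\frac1n\,w\big(\|\hat F-F(P')\|\big),\qquad w(x)\triangleq\frac{x^2}{\ln^4(e^2+x)} .
\]
For a class $\cC$ of candidates, set
\begin{equation}
T^-(\cC)\triangleq\inf_{P'\in\cC}\,[T(P')+\pen(P')],\qquad T^+(\cC)\triangleq\sup_{P'\in\cC}\,[T(P')-\pen(P')].
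\end{equation}
The idea of optimizing over distributions that fit the fingerprint is due to Efron and Thisted \cite{ET} and was developed in \cite{VV}.

\item \emph{A point between the envelopes.} With $S_*=\lceil n\ln^2n\rceil$, define
\begin{align}
\hat H_{S,H}&\triangleq\tilde H+\tfrac12\big[T^+(\cM_S(H))+T^-(\cM_S(H))\big],\label{eq:est1}\\
\hat H_S&\triangleq\tilde H+\frac{T^+(\cM_S)+r\,T^-(\cM_S)}{1+r},\label{eq:est2}\\
\hat H_*&\triangleq\tilde H+\inf_{k\ge1}\max\big\{T^-(\cM_k),\,T^+(\cM_{k\wedge S_*})\big\}.\label{eq:est3}
\end{align}
The second estimator does not use $H$. The third uses neither $S$ nor $H$, and is in the spirit of Lepski's method \cite{Lepski}.
\end{enumerate}

\section{Main Results}

Let $J(u)\triangleq J_0(2\sqrt u)=\sum_{k\ge0}(-u)^k/(k!)^2$, where $J_0$ is the Bessel function. Call a finite signed measure $\sigma$ on $[0,\infty)$ \emph{high-pass} if
\[
\int u^{5/4}\,d|\sigma|<\infty\qquad\text{and}\qquad\int J(\tau u)\,\sigma(du)=0\quad\text{for all }\tau\in[0,1].
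\]
Writing $\|\sigma\|=|\sigma|([0,\infty))$, define
\begin{equation}\label{eq:Psi}
\Psi(y)\triangleq\sup\left\{\int f\,d\sigma:\ \sigma\text{ high-pass},\ \|\sigma\|\le y,\ \int u\,d|\sigma|\le1\right\},\qquad y>0 .
\end{equation}
Let $E_K$ be the error of the best uniform approximation of $f$ on $[0,1]$ by polynomials of degree $K$, and let
\begin{equation}\label{eq:beta}
\beta\triangleq\lim_{K\to\infty}K^2E_K .
\end{equation}
This limit goes back to Ibragimov. The value $2\beta\approx0.453$ is reported in \cite{JVHW,HJW}.

\begin{lemma}\label{lem:Psi}
The function $\Psi$ is concave, continuous and strictly increasing. Moreover,
\[
\Psi(y)\sim\beta y\quad(y\to0),\qquad \Psi(y)=\tfrac12(\ln y-\ln\ln y-1)+o(1)\quad(y\to\infty).
\]
\end{lemma}

Our main theorem expresses the minimax risk through $\Psi$.

\begin{theorem}\label{th:main}
As $n\wedge S\to\infty$, uniformly over $H_0\le H\le\ln S$,
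\begin{equation}
R(S,n,H)=(1+o(1))\left[A^2\,\Psi(s)^2+\frac Vn\right].
\end{equation}
The estimator $\hat H_{S,H}$ attains this risk.
\end{theorem}

Taking $H=\ln S$ gives $A=1$ and $V=\ell^2/4$. Since $R$ is non-increasing in $n$, we obtain the following.

\begin{corollary}
Let $H=\ln S$ and $S\to\infty$. If $n\sim cS/\ln S$, then $R\to\Psi(1/c)^2$. If $n\gg S/\ln S$, then
\[
R\sim\frac{\beta^2S^2}{(n\ln S)^2}+\frac{\ln^2S}{4n}.
\]
The least $n$ for which $R\le\epsilon^2$ is asymptotic to
\[
\frac{S}{\Psi^{-1}(\epsilon)\ln S}\quad\text{if $\epsilon$ is fixed},\qquad
\frac{\ln^2S}{8\epsilon^2}+\sqrt{\frac{\ln^4S}{64\epsilon^4}+\frac{\beta^2S^2}{\epsilon^2\ln^2S}}\quad\text{if }\epsilon\to0 .
\]
\end{corollary}

When $s\to\infty$ the term $V/n$ is negligible, and Theorem~\ref{th:main} gives $\sqrt R\sim\frac A2\ln s$. The leading constant in \eqref{eq:conj} is thus correct. To test the remainder we need a finer expansion.

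\begin{theorem}\label{th:second}
Suppose that $n\wedge S\to\infty$, $s\to\infty$ and $\ln S=O(\ln n)$. Let $A_*\in(0,1]$ solve $A_*\ln(S/A_*)=H$. Then $A_*\le A$, $A_*\sim A$, and
\begin{equation}
\sqrt{R(S,n,H)}=\frac{A_*}{2}\left[\ln s-\ln\ln s-1+O\left(\frac{\ln s}{\ln n}\right)+o(1)\right].
\end{equation}
The $O(\cdot)$ term is bounded. It can be omitted if $H=\ln S$ or $S=n^{1+o(1)}$.
\end{theorem}

Under these hypotheses the remainder allowed by \eqref{eq:conj} is $O(A)$, whereas $\frac A2\ln s-\sqrt R\ge\frac A2(\ln\ln s-O(1))$.

\begin{corollary}
The conjectured formula \eqref{eq:conj} fails along every sequence covered by Theorem~\ref{th:second}.
\end{corollary}

In \cite{JVHW,HJW}, optimal estimation is described as enlarging the sample size from $n$ to $n\ln n$. Theorem~\ref{th:second} shows that, at the next order, the effective size is $n\ln n\ln s$. This has order $n\ln^2n$ when $S=n^\gamma$ with $\gamma>1$.

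We turn to adaptation. For an estimator $\hat H$, let
\[
\mathsf{Ratio}(\hat H;S,H)\triangleq\frac{\sup_{P\in\cM_S(H)}\bE_P(\hat H-H(P))^2}{R(S,n,H)} .
\]

\begin{theorem}\label{th:adapt}
As $n\wedge S\to\infty$,
\begin{equation}\label{eq:price}
\inf_{\hat H}\ \sup_{H_0\le H\le\ln S}\mathsf{Ratio}(\hat H;S,H)=\left(\frac{2\ln S}{\ln S+\ln(n\wedge S)}\right)^2+o(1).
\end{equation}
The infimum is asymptotically attained by $\hat H_S$ if $r$ is bounded, and by $\hat H_*$ if $r\to\infty$. In every regime,
\begin{equation}\label{eq:four}
\sup_{H_0\le H\le\ln S}\mathsf{Ratio}(\hat H_*;S,H)\le4+o(1).
\end{equation}
No estimator that is independent of $S$ and $H$ satisfies \eqref{eq:four} in every regime with a smaller constant.
\end{theorem}

For $s\to\infty$, the upper bound in \cite{HJW} for the estimator of \cite{JVHW} has leading term $(A\ln s)^2$, which is four times the minimax risk. Theorem~\ref{th:adapt} shows that a fully adaptive estimator cannot avoid this factor, and that the same factor suffices in all other regimes.

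\emph{Conventions for the proofs.} It suffices to prove each statement along an arbitrary sequence of triples $(S,n,H)$ with $N\to\infty$. Passing to a subsequence, we assume that $s\to s_\infty\in[0,\infty]$ and $r\to r_\infty\in[1,\infty]$. Inequalities are asserted for all sufficiently late terms. Since $S=snH/r\le sn\ell$, we have:
\begin{itemize}
\item if $s_\infty<\infty$, then $r_\infty=1$ and $S\le S_*$;
\item if $s_\infty>0$, then $S\gtrsim n$, and if $s_\infty=\infty$, then $S>n$.
\end{itemize}
Put $B\triangleq A\Psi(s)$. By Lemma~\ref{lem:Psi}, $B\asymp A\ln(1+s)$. This implies
\begin{equation}\label{eq:B}
B\gtrsim\frac{N}{n\ell}.
\end{equation}
Indeed, if $S\le n^2$, then $B\gtrsim(As)\wedge A$ and $A\ge H_0/(2\ell)$. If $S>n^2$, then $\ln s\gtrsim\ln S$, so $B\gtrsim H$. In particular, $V/n\le\ell^2/n=o(B^2)$ whenever $S\gtrsim n$. Lemmas that are not proved where they are stated are proved in Appendix~\ref{app:proofs}.

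\section{Proof of Upper Bounds in Theorem \ref{th:main}}

We begin with the stochastic errors.

\begin{lemma}\label{lem:pilot}
Uniformly over $P\in\cM_S(H)$, we have $|\bE\tilde H+T(P)-H(P)|\le2/(n-1)$ and
\[
\Var(\tilde H)\le\begin{cases}(1+o(1))V/n&\text{if }S\le n,\\ O(\ell^2/n)&\text{if }S>n.\end{cases}
\]
\end{lemma}

\begin{lemma}\label{lem:noise}
Uniformly over $P\in\cM_S$, we have $(\bE_P\,\pen(P)^2)^{1/2}\lesssim N/(n\ell^4)$.
\end{lemma}

For a fixed $\delta\in(0,1/2)$ and the true distribution $P$, put
\[
d_\delta(P,P')\triangleq\frac{N^{1/2-\delta}}{n}\|F(P)-F(P')\|,\qquad Z\triangleq\pen(P)+\frac{2N^{1-\delta}}{n}.
\]
By Lemma~\ref{lem:noise} and \eqref{eq:B}, $(\bE Z^2)^{1/2}\lesssim N/(n\ell^4)=o(B)$. Considering $x\le\sqrt N$ and $x>\sqrt N$ separately gives $N^{1/2-\delta}x\le w(x)+N^{1-\delta}$ for all $x\ge0$. By the triangle inequality, $d_\delta(P,P')\le\pen(P')+Z$. The definitions of $T^\pm$ now give three implications:
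\begin{align}
P\in\cC\ &\Longrightarrow\ T^-(\cC)\le T(P)+Z\ \text{ and }\ T^+(\cC)\ge T(P)-Z,\label{eq:env0}\\
T(P)-T(P')\le\Delta+d_\delta(P,P')\ \ \forall P'\in\cC\ &\Longrightarrow\ T^-(\cC)\ge T(P)-\Delta-Z,\label{eq:env1}\\
T(P')-T(P)\le\Delta+d_\delta(P,P')\ \ \forall P'\in\cC\ &\Longrightarrow\ T^+(\cC)\le T(P)+\Delta+Z.\label{eq:env2}
\end{align}
It remains to bound the modulus of continuity of $T$, which is a deterministic problem.

Let $\cQ$ be the linear space of functions
\[
Q(u)=\int_0^1(1-J(\tau u))\,q(\tau)\,d\tau,\qquad q\in L^2[0,1],
\]
and write $\|Q\|_*=\|q\|_{L^2}$. Define also
\[
\rho(u)\triangleq\int_1^\infty\frac{1-J(\tau u)}{\tau^2}\,d\tau=u\int_u^\infty\frac{1-J(v)}{v^2}\,dv .
\]
Since $0\le1-J(v)\le v\wedge2$,
\begin{equation}\label{eq:rho}
0\le\rho(u)\le u\ln_+(1/u)+2(u\wedge1).
\end{equation}
Given a cutoff $t\ge1$, put $m=nt$. For a function $D$ with $D(0)=0$, write $D[P]\triangleq m^{-1}\sum_iD(mp_i)$. The next lemma says that $T$ differs from $(\rho+Q)[\,\cdot\,]$ by a quantity that the fingerprint controls.

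\begin{lemma}\label{lem:transfer}
For $Q\in\cQ$ and finitely supported $P,P'$, with $d=\|F(P)-F(P')\|$,
\[
\big|Q[P]-Q[P']\big|\le\|Q\|_*\frac{e^{t/2}d}{n},\qquad
\big|T(P)-T(P')-\rho[P]+\rho[P']\big|\le\frac{2e^{t/2}d}{n}.
\]
\end{lemma}

We choose $Q$ by duality.

\begin{lemma}\label{lem:dual}
With infima over $Q\in\cQ$, $c\in\bR$ and $a,b\ge0$,
\begin{align*}
\Psi(y)&=\inf\{ay+b:\ |\rho(u)+Q(u)-c|\le a+bu\ \text{ for all }u\ge0\},\\
\lim_{y\to0}\frac{\Psi(y)}{y}&=\sup\left\{\int f\,d\sigma:\sigma\text{ high-pass},\ \|\sigma\|\le1\right\}=\inf\|\rho+Q-c\|_\infty .
\end{align*}
\end{lemma}

The following functions measure the total probability of the rare symbols.

\begin{lemma}\label{lem:W}
For $0<\eta\le1$, the function $W_\eta(u)\triangleq3\eta^{-2}(1-\sinc^2(\eta\sqrt u))$ belongs to $\cQ$, and $0\le W_\eta(u)\le u\wedge3\eta^{-2}$. Given $\epsilon,C>0$, there is an $\eta$ such that $u\wedge C\le(1+\epsilon)W_\eta(u)$ for all $u\ge0$.
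\end{lemma}

The entropy constraint enters through the inequality
\begin{equation}\label{eq:mass}
p\wedge x\le\frac{f(p)}{\ln(1/x)}\qquad(0\le p\le1/2,\ 0<x\le1/4).
\end{equation}
This is clear for $p\le x$. For $p>x$ it follows from $f(p)\ge f(x)$, which holds because $f$ is concave and $f(1/4)=f(1/2)$. At most one symbol has $p_i>1/2$. Hence, for fixed $C$ and $P\in\cM_S(H)$,
\begin{equation}\label{eq:mass2}
\sum_i\left(p_i\wedge\frac Cm\right)\le(1+o(1))\frac{H}{\ln n}.
\end{equation}

Part (a) of the next lemma suffices for Theorem~\ref{th:main}. The other parts are used for adaptation.

\begin{lemma}\label{lem:modulus}
For each $\epsilon>0$ there is a $\delta>0$ such that the following hold for all $P\in\cM_S(H)$, with $\Delta=(2+\epsilon)B$.
\begin{enumerate}
\item[(a)] $T(P)-T(P')\le\Delta+d_\delta(P,P')$ for all $P'\in\cM_S$. If $s_\infty=\infty$, this holds for all finitely supported $P'$.
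\item[(b)] If $r_\infty<\infty$, then $T(P')-T(P)\le r\Delta+d_\delta(P,P')$ for all $P'\in\cM_S$.
\item[(c)] $T(P')-T(P)\le\Delta+d_\delta(P,P')$ for all $P'\in\cM_{S\wedge S_*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta<1/8$ small in terms of $\epsilon$, and abbreviate $d_\delta=d_\delta(P,P')$.

\emph{Case $s_\infty<\infty$.} Take $t=(1-4\delta)\ell$, so that $e^{t/2}=N^{1/2-2\delta}$. By Lemma~\ref{lem:dual} there are fixed $D=\rho+Q$ and $a,b,c$ such that
\[
|D(u)-c|\le a+bu,\qquad as+b\le(1+\delta)\Psi(s).
\]
Here we take $b=0$ if $s_\infty=0$. Since $D$ is bounded, Lemma~\ref{lem:W} provides a fixed $\eta$ with $|D-c|\le a+(1+\delta)bW_\eta$. List each of $P,P'$ as a vector of length $S$, padding with zeros. Then
\[
|D[P]-D[P']|\le\frac{2aS}{m}+(1+\delta)b\,\big(W_\eta[P]+W_\eta[P']\big).
\]
We have $S/m=sA/(1-4\delta)$. By \eqref{eq:mass2} and $r\to1$, $W_\eta[P]\le(1+o(1))A$. By Lemma~\ref{lem:transfer}, $W_\eta[P']\le W_\eta[P]+o(1)d_\delta$. Applying that lemma again,
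\[
|T(P)-T(P')|\le(2+O(\delta))A(as+b)+d_\delta .
\]
This proves all three parts.

\emph{Case $s_\infty=\infty$.} Now $\ell=\ln n$ and $2B\sim A\ln s$. Take $t=\ell/2$, so that $e^{t/2}=N^{1/4}$ and $ms=S/(2A)$. By Lemma~\ref{lem:transfer} and $\rho\ge0$, it suffices to bound $\rho[P]$ for (a), and $\rho[P']$ for (b) and (c).

With $\kappa=\ln s/\ln(ms)$,
\[
p\ln\frac1{mp}=\kappa f(p)+(1-\kappa)\,p\ln\frac1{msp}\le\kappa f(p)+\frac1{ms}.
\]
By \eqref{eq:rho} and \eqref{eq:mass2}, it follows that $\rho[P]\le\kappa H+2A+O(H/\ell)$. Here $\kappa H\le(1+o(1))A\ln s$. Also $H/\ell=Ar$, and $r\le2+(\ln s)/\ell=o(\ln s)$. This proves (a).

For $y\ge1$, \eqref{eq:rho} gives $\rho(u)\le(\ln y+2)(u\wedge1)+1/y$. Bound $u\wedge1$ by $(1+\delta)W_\eta(u)$, and compare $W_\eta[P']$ with $W_\eta[P]$ by Lemma~\ref{lem:transfer}. If $\ln y=O(\ell)$ and $P'\in\cM_k$, we obtain
\[
\rho[P']\le(1+2\delta)(\ln y+2)\frac H\ell+\frac{k}{my}+o(1)d_\delta .
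\]
Taking $k=S$ and $y=s$ proves (b), and also (c) when $r_\infty=1$. If $r_\infty>1$, then $\ln s\gtrsim\ln S$, so $B\gtrsim H$. Taking $k=S_*$ and $y=\ell^2$ then gives $\rho[P']\le o(B)+o(1)d_\delta$, which proves (c).
\end{proof}

To obtain the exact constant we must also show that the two sources of error add in squares.

\begin{lemma}\label{lem:risk}
Let $\hat H=\tilde H+\hat T$ be any of \eqref{eq:est1}--\eqref{eq:est3}. Suppose that $|\hat T-T(P)|\le\Delta'+Z$ for all $P\in\cM_S(H)$, where $\Delta'=O(B)$. Then, uniformly over this class,
\[
\bE_P(\hat H-H(P))^2\le\Delta'^2+V/n+o(B^2+V/n).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pilot}, $\hat H-H(P)=(\tilde H-\bE\tilde H)+(\hat T-T(P))+o(B)$. If $S>n$, the first term is $o(B)$ in $L^2$ and the claim follows. If $S\le n$, only the covariance of $\tilde H$ and $\hat T$ remains to be bounded. By Cauchy--Schwarz, it suffices to prove $\Var(\hat T)=o(B^2)$.

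Let $K=S/n$, and let $\mathsf{clip}$ be the projection onto $[0,K]$. Let $\cC\subset\cM_S$. Since $0\le T\le K$ on $\cC$, the values $\mathsf{clip}(T^\pm(\cC))$ do not change if $\pen$ is replaced by $\pen\wedge K$. The function $\sqrt w$ is increasing, and it is subadditive because $\sqrt{w(x)}/x$ decreases. Replacing $\hat F$ by $F(P)$ therefore changes each $\sqrt{\pen(P')}$ by at most $\sqrt Z$, and each $\pen(P')\wedge K$ by at most $2\sqrt{KZ}$. Thus $\mathsf{clip}(T^\pm(\cC))$ is within $2\sqrt{KZ}$ of a nonrandom number.

If $P\in\cC$, clipping moves $T^\pm(\cC)$ by at most $Z$, by \eqref{eq:env0}. This covers \eqref{eq:est1} and \eqref{eq:est2}. In \eqref{eq:est3}, each term with $k>S$ is at least $T^+(\cM_S)$, and $T^+(\cM_S)\ge T^-(\cM_S)-2Z$. Restricting to $k\le S$ therefore changes the infimum by at most $2Z$. The restricted infimum lies in $[0,K+Z]$, and clipping commutes with minima and maxima.

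In all three cases, $\hat T$ is within $3Z+2\sqrt{KZ}$ of a nonrandom number. Hence $\Var(\hat T)\lesssim S^2/(n^2\ell^4)=o(B^2)$.
\end{proof}

Now take $\cC=\cM_S(H)$. Lemma~\ref{lem:modulus}(a) applies to any two members of $\cC$, in either order. By \eqref{eq:env0}--\eqref{eq:env2}, the correction in \eqref{eq:est1} satisfies $|\hat T-T(P)|\le(1+\epsilon/2)B+Z$. Applying Lemma~\ref{lem:risk} and letting $\epsilon\to0$ proves the upper bound in Theorem~\ref{th:main}.

\section{Proof of Lower Bounds in Theorem \ref{th:main}}\label{sec:lower}

We use two priors with i.i.d.\ coordinates that are only approximately normalized, a device of Wu and Yang \cite{WY}. The high-pass condition takes the place of moment matching.

\begin{lemma}\label{lem:hp}
A high-pass measure $\sigma$ integrates to zero the functions $uJ(\tau u)$ for $0\le\tau\le1$, and $\cos(\omega\sqrt u)$ for $0\le\omega\le2$. In particular $\int d\sigma=\int u\,d\sigma=0$. Moreover, $\int f\,d\sigma=\int(\rho+Q-c)\,d\sigma$ for all $Q\in\cQ$ and $c\in\bR$.
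\end{lemma}

\begin{lemma}\label{lem:explicit}
For large $y$ there is a high-pass measure $\sigma_y$ with $\|\sigma_y\|\le y$, $\int u\,d|\sigma_y|=1$, $\int u^{5/4}d|\sigma_y|=O(1)$, and
\[
\int f\,d\sigma_y=\tfrac12(\ln y-\ln\ln y-1)+o(1)\qquad(y\to\infty).
\]
\end{lemma}

\subsection{The priors}

Assume for now that $\ln n\asymp\ln S$. Fix $\delta\in(0,1/10)$. In all lower bounds we use
\[
n'=(1+\delta)n,\quad t=(1+\delta)\ell,\quad m=n't,\quad S_1=\lceil(1-\delta)S\rceil,\quad S_2=S-S_1-1 .
\]
Let a nonzero high-pass measure $\sigma$ and a number $M>0$, both of which may vary along the sequence, satisfy
\begin{equation}\label{eq:cond}
\int(u+u^{5/4})\,d|\sigma|=O(1),\quad M=O(N\ell),\quad M\|\sigma\|\le(1-2\delta)S,\quad\alpha\triangleq\frac Mm\int u\,d|\sigma|\le1 .
\end{equation}
Put $\mu_1=2\sigma_+$ and $\mu_0=2\sigma_-$. By Lemma~\ref{lem:hp}, both have mass $\|\sigma\|$ and first moment $\int u\,d|\sigma|$. For $j\in\{0,1\}$, let $\nu_j$ be the sum of three measures:
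\begin{itemize}
\item the image of $M\mu_j$ under $u\mapsto u/t$;
\item the measure $N^{1-\delta/2}\lambda^{-2}\,d\lambda$ on $[1,N^2]$;
\item an atom at $0$ that brings the total mass to $S_1$.
\end{itemize}
The last two do not depend on $j$. Draw $\lambda_1,\ldots,\lambda_{S_1}$ i.i.d.\ from $\nu_j/S_1$. For $\theta\in[0,1-\alpha]$, form the vector of length $S$
\[
x=\Big(\frac{\lambda_1}{n'},\ldots,\frac{\lambda_{S_1}}{n'},\ \frac\theta{S_2},\ldots,\frac\theta{S_2},\ 1-\alpha-\theta\Big).
\]
Let $|x|=\sum_ix_i$ and $P=x/|x|$, with $P$ arbitrary if $x=0$. We observe independent counts with laws $\mathsf{Poi}(n'x_i)$. Define
\[
h_j\triangleq M\int f(u/m)\,d\mu_j,\qquad g(\theta)\triangleq\theta\ln\frac{S_2}{\theta}+f(1-\alpha-\theta).
\]
Jensen's inequality and the identity $f(u/m)=(f(u)+u\ln m)/m$ give
\begin{equation}\label{eq:h}
h_j\le\alpha\ln\frac S\alpha,\qquad\chi\triangleq h_1-h_0=\frac{2M}{m}\int f\,d\sigma .
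\end{equation}

\begin{lemma}\label{lem:prior}
There is a $c=c(\delta)>0$ with the following properties.
\begin{enumerate}
\item[(a)] The laws of the first $S_1$ counts under $j=0$ and $j=1$ are within $O(N^{-c})$ in total variation.
\item[(b)] Uniformly in $j$ and $\theta$, with probability $1-O(N^{-c})$, the counts sum to at least $n$ and $|H(P)-h_j-g(\theta)|\le N^{1-c}/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a_j(k)=\int\pi_\lambda(k)\,d\nu_j$ and $b_k=a_1(k)-a_0(k)=2M\int\pi_{u/t}(k)\,d\sigma$. For $k\ge1$,
\[
kb_k=\frac{2M}{t}\int\pi_{u/t}(k-1)\,u\,d\sigma .
\]
In particular $\sum_kk|b_k|=O(N)$. By the Parseval identity (Lemma~\ref{lem:parseval}) and Lemma~\ref{lem:hp},
\[
\sum_{k\ge1}k^2b_k^2=\frac{4M^2}{t^2}\int_t^\infty e^{-\tau}\left(\int uJ(\tau u/t)\,d\sigma\right)^2d\tau\lesssim N^2e^{-t}=N^{1-\delta}.
\]
Since $b_0=-\sum_{k\ge1}b_k$, Cauchy--Schwarz gives $b_0^2\lesssim N^{1-\delta}$ as well.

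As a function of $\lambda$, $\pi_\lambda(k)$ is the Gamma density with shape $k+1$. It gives $[1,2k+2]$ a probability bounded away from zero. Hence $a_0(k)\gtrsim N^{1-\delta/2}(k+1)^{-2}$ whenever $2k+2\le N^2$. It follows that
\[
\sum_k\Big(\sqrt{a_1(k)}-\sqrt{a_0(k)}\Big)^2\le\sum_{2k+2\le N^2}\frac{b_k^2}{a_0(k)}+\sum_{2k+2>N^2}|b_k|\lesssim N^{-\delta/2}.
\]
The left side is $S_1$ times the squared Hellinger distance between the two laws of one count. It therefore bounds the squared total variation distance between the product laws.

(b) Label each of the first $S_1$ coordinates by the component of $\nu_j$ from which it was drawn. Coordinates from the second component contribute $O(N^{1-\delta/2}\ell^2/n)$ to $\bE\sum_i(x_i+|f(x_i)|)$.

For coordinates from the first component write $x_i=u_i/m$, and put $u_i=0$ for the others. We have $u^{6/5}+|f(u)|^{6/5}\lesssim u+u^{5/4}$. By Lemma~\ref{lem:vbe} with exponent $6/5$, the sums $\sum u_i$ and $\sum f(u_i)$ are within $O(M^{5/6})$ of their means in $L^1$. Altogether,
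\[
\bE\big||x|-1\big|+\bE\Big|\sum_if(x_i)-h_j-g(\theta)\Big|\lesssim\frac{N^{1-\delta/3}}{n}.
\]
By Markov's inequality, both deviations are at most $N^{1-\delta/4}/n$ with probability $1-O(N^{-\delta/12})$. On this event the entropy claim follows from $\sum_if(x_i)=|x|H(P)+f(|x|)$ and $H(P)\le\ln S\lesssim\ell$. Given such an $x$, the total count is Poisson with mean at least $(1+\delta/2)n$, so it is below $n$ with probability $O(1/n)$.
\end{proof}

Let $j$ be uniform on $\{0,1\}$, and give $\theta$ an independent prior. Suppose that $Y=h_j+g(\theta)$ takes values in an interval of length $L$. Suppose also that
\begin{equation}\label{eq:feas}
H=\ln S,\qquad\text{or}\qquad Y+N^{1-c}/n\le H\ \text{ surely}.
\end{equation}
Given an estimator $\hat H$, list the counted symbols in random order and apply $\hat H$ to the first $n$, with an arbitrary output if there are fewer. Project the output onto the interval, and call the result $\check H$. Given $P$ and a total count of at least $n$, these $n$ symbols are i.i.d.\ from $P$. Lemma~\ref{lem:prior}(b) and Minkowski's inequality yield
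\begin{equation}\label{eq:reduce}
\big(\bE(\check H-Y)^2\big)^{1/2}\le\sup_{P\in\cM_S(H)}\big(\bE_P(\hat H-H(P))^2\big)^{1/2}+O\left(\frac{N^{1-c}}n+LN^{-c/2}\right).
\end{equation}
The same argument applies conditionally on $j$, and then \eqref{eq:feas} is needed only for that $j$.

The variable $j$ and the first $S_1$ counts are jointly independent of $\theta$ and the remaining counts. The Bayes risk for $Y$ is therefore the sum of the Bayes risks for $h_j$ and $g(\theta)$. Call the latter $R_\theta$. If $P_0,P_1$ are the two laws in Lemma~\ref{lem:prior}(a), the former is
\[
\frac{\chi^2}{2}\sum\frac{P_0P_1}{P_0+P_1}\ge\frac{\chi^2}{4}\big(1-\mathsf{TV}(P_0,P_1)\big).
\]
We conclude that
\begin{equation}\label{eq:lower}
\sqrt{R(S,n,H)}\ge\left[\frac{\chi^2}4\big(1-O(N^{-c})\big)+R_\theta\right]^{1/2}-O\left(\frac{N^{1-c}}n+LN^{-c/2}\right).
\end{equation}

\subsection{Choice of parameters}

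In each case below, letting $\delta\to0$ gives the lower bound in Theorem~\ref{th:main}.

\emph{Case 1: $s_\infty>0$ and $r_\infty<\infty$.} Here $N\asymp n$ and $V/n=o(B^2)$. Take $\theta=0$ and $M=(1-3\delta)nA\ell$. If $s_\infty<\infty$, take a fixed $\sigma$ that is feasible for $\Psi(s_\infty)$ and has $\int f\,d\sigma\ge(1-\delta)\Psi(s_\infty)$. Otherwise take $\sigma=\sigma_s$ from Lemma~\ref{lem:explicit}. Then \eqref{eq:cond} holds, with $\alpha\le(1-3\delta)A$. Since $f(1-\alpha)\le\alpha$ and $\ln(1/A)=o(\ln S)$,
\[
Y\le\alpha\ln(eS/\alpha)\le(1-2\delta)H,
\]
which gives \eqref{eq:feas}. By \eqref{eq:h}, $\chi/2\ge(1-O(\delta))B$. Using \eqref{eq:lower} with $L=\chi$, and \eqref{eq:B}, we get $\sqrt R\ge(1-O(\delta))B$.

\emph{Case 2: $r_\infty=\infty$.} Here $B\sim H/2$ and $V/n=o(B^2)$. A standard birthday argument suffices. Put $\alpha=(1-\delta)A$ and give one symbol probability $1-\alpha$. Under $j=1$, spread the mass $\alpha$ uniformly over the other $S-1$ symbols. Under $j=0$, spread it uniformly over a random subset of $n^3$ of them.

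Both entropies are at most $\alpha\ln(eS/\alpha)\le H$. They differ by $\chi=\alpha\ln((S-1)/n^3)\sim(1-\delta)H$. Each law of the sample is within $\binom n2/n^3$, in total variation, of the law in which the light symbols are drawn without replacement. Hence $R\ge(1-1/n)\chi^2/4$.

\emph{Case 3: $s_\infty=0$.} Here $\ell\sim\ln S$ and $B\sim\beta S/(n\ell)$. With $\bar A=A\wedge\frac12$, we have $V\sim\bar A(1-\bar A)\ell^2$.

Suppose first that $n\le S^3$. Take $M=(1-2\delta)S$, and a fixed high-pass $\sigma$ with $\|\sigma\|\le1$ and $\int f\,d\sigma\ge(1-\delta)\beta$. Then \eqref{eq:cond} holds, $\alpha=O(sA)=o(A)$, and $(1-O(\delta))B\le\chi/2\lesssim B$.

Put $\theta_0=(1-\delta)\bar A$ and $b=\delta^{-1}\sqrt{\theta_0/n}$, so that $b=o(\theta_0)$. Give $\theta$ the density $b^{-1}\cos^2(\pi(\theta-\theta_0)/2b)$ on $[\theta_0-b,\theta_0+b]$, whose Fisher information is $\pi^2/b^2$. Uniformly on this interval, the derivative of $g$ and the Fisher information of the counts satisfy
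\[
g'(\theta)=\ln\frac{S_2(1-\alpha-\theta)}{\theta}\sim\ell,\qquad I(\theta)=\frac{n'}\theta+\frac{n'}{1-\alpha-\theta}\sim\frac{n'}{\theta_0(1-\theta_0)}.
\]
The van Trees inequality (Lemma~\ref{lem:vt}) gives $R_\theta\ge(1-O(\delta))V/n$. We have $g(\theta)\le(1-\delta+o(1))H$, and $h_j\le o(H)$ by \eqref{eq:h}, so \eqref{eq:feas} holds. Finally $L=O(B+\sqrt{V/n})$. Thus \eqref{eq:lower} gives
\[
R\ge(1-O(\delta))(B^2+V/n).
\]

If $n>S^3$, then $B^2=o(V/n)$. Set the first $S_1$ coordinates to zero, put $\alpha=h_0=h_1=0$, and keep the prior on $\theta$. Now $P=x$ and $H(P)=g(\theta)$ exactly. So \eqref{eq:lower} holds with $\chi=0$, without the assumption $\ln n\asymp\ln S$, and it gives $R\ge(1-O(\delta))V/n$. This completes the proof of Theorem~\ref{th:main}.

\section{Proof of Theorem \ref{th:second}}

Here $N=n$, $A\gtrsim1/\ell$ and $\ln s=O(\ell)$. The function $a\ln(S/a)$ increases on $(0,1]$. It is at least $H$ at $a=A$, and less than $H$ at $a=A/2$. Hence $A/2\le A_*\le A$, and $A/A_*=\ln(S/A_*)/\ln S\to1$.

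\subsection{Upper bound}

We need an explicit approximant in place of Lemma~\ref{lem:dual}.

\begin{lemma}\label{lem:cert}
For each $\epsilon\in(0,1)$ there is a $C_\epsilon\ge1$ with the following property. For all large $\Lambda$ there is a $Q\in\cQ$ with $\|Q\|_*\le C_\epsilon\Lambda$ such that $D=\rho+Q$ satisfies
\[
0\le D(u)\le\begin{cases}u\left(\ln\dfrac{1}{e\Lambda u}+2\epsilon\right)&\text{if }0<u\le\Lambda^{-2},\\[2mm]\Lambda\,(u\wedge C_\epsilon)&\text{if }u>\Lambda^{-2}.\end{cases}
\]
\end{lemma}

For $y>1$, put $b=\ln\frac{y}{e^2\Lambda}+2\epsilon$ and $z=\ln\frac1{yu}$. The first bound then reads $D(u)\le u(b+1+z)$. Since $1+z\le e^z=1/(yu)$,
\begin{equation}\label{eq:linear}
0\le D(u)\le bu+1/y\quad\text{for all }u\ge0,\qquad\text{provided that }\Lambda\le b .
\end{equation}

Fix $\epsilon\in(0,1/2)$. Take $t=(1-\epsilon)\ell$, $m=nt$ and $y=S/(mA_*)\sim s/(1-\epsilon)$.

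If $H=\ln S$, choose $\Lambda=(1-\epsilon)\ln y$. Then $\Lambda\le b$, and \eqref{eq:linear} gives $0\le D[P]\le b+1$ on $\cM_S$.

Otherwise choose
\[
\Lambda=(1-\epsilon)\frac{\ln y\,\ln m}{\ln(my)},\qquad\kappa=\frac{b}{\ln(my)}.
\]
Then $\Lambda\asymp\ln y\sim b$. Also $\kappa=O(\ln s/\ell)$, and $\kappa$ is bounded away from $1$. We bound the contribution of a symbol of probability $p$, with $u=mp$.
\begin{itemize}
\item If $u\le\Lambda^{-2}$, then $\ln(1/p)=\ln(my)+z$, so
\[
b+1+z=\kappa\ln\frac1p+1+(1-\kappa)z\le\kappa\ln\frac1p+(1-\kappa)e^{\kappa/(1-\kappa)}e^z .
\]
Thus $D(u)/m\le\kappa f(p)+(1+O(\kappa))/(my)$.
\item If $u>\Lambda^{-2}$ and $p\le1/2$, then \eqref{eq:mass} gives $D(u)/m\le\Lambda f(p)/\ln(m/C_\epsilon)\le\kappa f(p)$.
\item A symbol with $p>1/2$ contributes at most $C_\epsilon\Lambda/m=o(A_*)$.
\end{itemize}
Since $\kappa H=bA_*$ and $S/(my)=A_*$, summing gives $0\le D[P]\le A_*(b+1+O(\kappa)+o(1))$ on $\cM_S(H)$.

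In both cases $0\le D[P]\le\Delta$ on $\cM_S(H)$, where
\[
\Delta=A_*\big[\ln s-\ln\ln s-1+O(\ln s/\ell)+O(\epsilon)\big].
\]
The implied constants do not depend on $\epsilon$, and the term $O(\ln s/\ell)$ is absent if $H=\ln S$. Lemma~\ref{lem:transfer} now gives $|T(P)-T(P')|\le\Delta+d_{\epsilon/4}(P,P')$ on $\cM_S(H)$. By \eqref{eq:env0}--\eqref{eq:env2} and Lemmas~\ref{lem:pilot} and~\ref{lem:noise}, the root mean squared error of $\hat H_{S,H}$ is at most $\Delta/2+O(\ell^{-4})=\Delta/2+o(A_*)$. It remains to let $\epsilon\to0$.

\subsection{Lower bound}\label{sec:lower2}

Use the priors of Section~\ref{sec:lower} with $\theta=0$. Take $\alpha=1$ if $H=\ln S$, and $\alpha=A_*(1-3/\ln S)$ otherwise. Put
\[
M=\alpha m,\qquad y=(1-2\delta)S/M,\qquad\sigma=\sigma_y .
\]
Then \eqref{eq:cond} holds. The derivative of $a\ln(S/a)$ on $(0,1]$ is at least $\ln S-1$. So if $H<\ln S$, then $Y\le\alpha\ln(S/\alpha)+\alpha\le H-A_*$, and \eqref{eq:feas} holds.

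Since $y/s\to(1-2\delta)/(1+\delta)^2$, Lemma~\ref{lem:explicit} and \eqref{eq:h} give
\[
\chi=\alpha\big[\ln s-\ln\ln s-1+O(\delta)\big].
\]
The error terms in \eqref{eq:lower} are polynomially small in $n$, and hence $o(A_*)$. Replacing $\alpha$ by $A_*$ costs $O(A_*\ln s/\ell)$, and costs nothing if $H=\ln S$. Letting $\delta\to0$ completes the proof.

\section{Proof of Theorem \ref{th:adapt}}

The right side of \eqref{eq:price} is $(2r/(1+r))^2+o(1)$. It tends to $4$ as $r\to\infty$, so the last assertion of the theorem follows from \eqref{eq:price}.

\subsection{Upper bounds}

Let $P\in\cM_S(H)$ and $\Delta=(2+\epsilon)B$. If $r_\infty<\infty$, then Lemma~\ref{lem:modulus}(a),(b) and \eqref{eq:env0}--\eqref{eq:env2} give
\[
-\Delta-Z\le T^-(\cM_S)-T(P)\le Z,\qquad-Z\le T^+(\cM_S)-T(P)\le r\Delta+Z .
\]
The correction in \eqref{eq:est2} is therefore within $r\Delta/(1+r)+Z$ of $T(P)$. Since $2r/(1+r)\ge1$, Lemma~\ref{lem:risk} and Theorem~\ref{th:main} give the upper bound in \eqref{eq:price} for bounded $r$.

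Now consider \eqref{eq:est3}, with $r_\infty$ arbitrary. By \eqref{eq:env0} and Lemma~\ref{lem:modulus}(c), the term $k=S$ is at most $T(P)+\Delta+Z$. We claim that every term is at least $T(P)-\Delta-Z$. If $k\le S$ or $s_\infty=\infty$, this holds for $T^-(\cM_k)$ by Lemma~\ref{lem:modulus}(a). Otherwise $k\wedge S_*\ge S$, and $T^+(\cM_{k\wedge S_*})\ge T(P)-Z$ by \eqref{eq:env0}. Lemma~\ref{lem:risk} with $\Delta'=\Delta$ proves \eqref{eq:four}. This also gives the upper bound in \eqref{eq:price} for $r_\infty=\infty$.

\subsection{Lower bound}

If $r_\infty=1$, the bound holds because $\mathsf{Ratio}\ge1$. Otherwise we place the two priors in different classes, as is usual in lower bounds for adaptation \cite{Lepski}.

Suppose that $1<r_\infty<\infty$. Take the priors of Section~\ref{sec:lower2} for $H=\ln S$. They have $Y=h_j$, $h_1\le\ln S$ and $\chi\sim(r-1)\ell$. Put $H'=\ln S-\chi+1\sim\ell$, so that $h_0\le H'-1$. By Theorem~\ref{th:main},
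\[
\sqrt{R(S,n,\ln S)}\sim\frac\chi2,\qquad\sqrt{R(S,n,H')}\sim\frac\chi{2r}.
\]
Suppose that $\mathsf{Ratio}(\hat H;S,H)\le C^2$ for all $H$. Apply \eqref{eq:reduce} given $j=1$ with the class $\cM_S$, and given $j=0$ with the class $\cM_S(H')$. Together with Lemma~\ref{lem:prior}(a), this gives
\[
(1-o(1))\chi\le\sum_{j=0}^1\bE\big[|\check H-h_j|\,\big|\,j\big]\le(1+o(1))\,C\left(\frac\chi2+\frac\chi{2r}\right)+o(\chi).
\]
Hence $C\ge2r/(1+r)-o(1)$.

If $r_\infty=\infty$, use the two priors of Case 2 in Section~\ref{sec:lower} with $\alpha=1$, and put $H'=3\ln n$. Then $\chi\sim\ln S$, $\sqrt{R(S,n,\ln S)}\le\frac12\ln S$ and $\sqrt{R(S,n,H')}\le H'=o(\chi)$. The same argument gives $C\ge2-o(1)$.

\section{Future Work}

The estimators \eqref{eq:est1}--\eqref{eq:est3} are defined by optimization over distributions, and we have not studied their computational cost. It would be useful to attain the same constants with an estimator as fast as those of \cite{JVHW,WY}. We have also not found a closed form for $\Psi$ at finite arguments, or a rate for the $o(1)$ term in Theorem~\ref{th:main}. Finally, the Parseval identity does not involve the entropy, which suggests looking for exact constants for other additive functionals by the same route.

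\appendices

\section{Auxiliary Lemmas}

We use the following classical facts \cite{Watson}. First,
\[
J(u)=\frac1\pi\int_0^\pi\cos(2\sqrt u\cos\vartheta)\,d\vartheta,\qquad(uJ'(u))'=-J(u),\qquad J(u)=O(u^{-1/4})\quad(u\to\infty).
\]
The integral shows that $|J|\le1$, $|J'|\le1$ and $0\le J(u)-1+u\le u\wedge u^2$ on $[0,\infty)$. It also shows that $|J(z)|\le e^{2|\operatorname{Im}\sqrt z|}$ for complex $z$.

Second, for $x\in\bR^2$, the function $J(\tau|x|^2)$ is the Fourier transform of the uniform law on the circle of radius $2\sqrt\tau$. Say that $G$ has \emph{bandwidth} $\omega$ if $G(|x|^2)$ is the Fourier transform of a rotation invariant law on the closed disc of radius $\omega$. Such a $G$ is an average of the functions $J(\tau u)$ with $\tau\le\omega^2/4$. Bandwidths add under multiplication. Projecting the uniform law on a sphere in $\bR^3$ onto the plane shows that $\sinc(\omega\sqrt u)$ has bandwidth $\omega$.

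\begin{lemma}\label{lem:parseval}
For every finite signed measure $\nu$ on $[0,\infty)$,
\[
\sum_{k\ge0}\left(\int\pi_\lambda(k)\,\nu(d\lambda)\right)^2=\int_0^\infty e^{-\tau}\left(\int J(\lambda\tau)\,\nu(d\lambda)\right)^2d\tau .
\]
\end{lemma}

\begin{proof}
The Laguerre polynomials $L_k$ are orthonormal for $e^{-\tau}d\tau$, and $J(\lambda\tau)=\sum_k\pi_\lambda(k)L_k(\tau)$ \cite[Sec.~5.1]{Szego}. Hence $\int_0^\infty e^{-\tau}J(\lambda\tau)J(\lambda'\tau)\,d\tau=\sum_k\pi_\lambda(k)\pi_{\lambda'}(k)$. Integrate against $\nu\otimes\nu$.
\end{proof}

\begin{lemma}\label{lem:band}
Let $G$ be real and continuous on $[0,\infty)$, with $G(0)=0$. Suppose that, for some constant $c$, the function $G(|x|^2)-c$ lies in $L^2(\bR^2)$ and has Fourier transform supported in $\{|\xi|\le2\}$. Then $G\in\cQ$.
\end{lemma}

\begin{proof}
Fourier inversion in polar coordinates, with $|\xi|=2\sqrt\tau$, gives $G(u)-c=-\int_0^1J(\tau u)q(\tau)\,d\tau$ for some $q\in L^2[0,1]$. Setting $u=0$ gives $c=\int_0^1q$.
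\end{proof}

\begin{lemma}[von Bahr and Esseen \cite{vBE}]\label{lem:vbe}
If $\xi_1,\ldots,\xi_k$ are independent and centered, and $1\le p\le2$, then $\bE|\sum_i\xi_i|^p\le2\sum_i\bE|\xi_i|^p$.
\end{lemma}

\begin{lemma}[van Trees inequality \cite{GL}]\label{lem:vt}
Consider a smooth one-parameter model on a compact interval, with continuous Fisher information $I(\theta)$. Let $\theta$ have a $C^1$ prior density that vanishes at the endpoints and has Fisher information $I_0$. For every $g\in C^1$ and every estimator $\hat g$,
\[
\bE(\hat g-g(\theta))^2\ge\frac{(\bE g'(\theta))^2}{\bE I(\theta)+I_0}.
\]
\end{lemma}

\begin{lemma}[Bernstein; see {\cite[Thm.~8.2]{Trefethen}}]\label{lem:ellipse}
Let $G$ be entire, with $|G|\le C$ inside the ellipse with foci $\pm1$ and semi-minor axis $\sinh h$. Then the Chebyshev series of $G$, truncated at degree $k$, has error at most $2Ce^{-kh}/(e^h-1)$ on $[-1,1]$.
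\end{lemma}

\section{Proof of Lemmas}\label{app:proofs}

Lemma~\ref{lem:Psi} is proved last. None of the other proofs in this appendix uses it.

\subsection{Proof of Lemma \ref{lem:pilot}}

Let $X_i'\sim\mathsf B(n-1,p_i)$ be the counts in the first $n-1$ samples. We use size biasing and the formula $\sum_{j=k+1}^{n-1}1/j=\int_0^1[(1-y)^k-(1-y)^{n-1}]\,dy/y$. The $i$-th term of $\tilde H$ has mean
\[
p_i\,\bE\sum_{j=X_i'+1}^{n-1}\frac1j=p_i\int_0^1\frac{(1-p_iy)^{n-1}-(1-y)^{n-1}}{y}\,dy=f(p_i)-p_i\int_{p_i}^1\frac{(1-y)^{n-1}}y\,dy .
\]
For $y\ge0$ we have $|(1-y)_+^{n-1}-e^{-ny}|\le((n-1)y^2+y)e^{-(n-1)y}$. The integral of this bound against $dy/y$ is $2/(n-1)$. This proves the claim on the bias.

Let $I$ be the last sample. Adding it changes the sum defining $\tilde H$ by
\[
\frac1n\left(\sum_{j=X_I'+1}^{n-1}\frac1j-\mathbf 1\{X_I'\ge1\}\right),
\]
which is within $1/n$ of $\frac1n\ln\frac n{X_I'+1}$. By the Efron--Stein inequality, for every constant $c$,
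\[
\sqrt{n\Var(\tilde H)}\le1+\left(\bE\Big(\ln\frac n{X_I'+1}-c\Big)^2\right)^{1/2}.
\]
Taking $c=0$ settles the case $S>n$.

For $S\le n$ take $c=H(P)$. Since $\ln^2y\le y+1/y$ and $\bE(X_i'+1)^{-1}\le1/(np_i)$,
\[
\bE\ln^2\frac{X_I'+1}{np_I}\le\sum_{i:p_i>0}p_i\left(2+\frac1{np_i}\right)\le3 .
\]
Thus $\sqrt{n\Var(\tilde H)}\le\sqrt{\Var(\ln p_I)}+3$. Symbols with $p_i<1/(S\ell^2)$ contribute $O(1)$ to $\sum_ip_i\ln^2p_i$, and all others have $\ln(1/p_i)\le\ell+2\ln\ell$. Therefore
\[
\Var(\ln p_I)\le H(P)(\ell-H(P))+2H\ln\ell+O(1).
\]
The claim follows because $V\ge H\ell/4\to\infty$.

\subsection{Proof of Lemma \ref{lem:noise}}

Write $\hat F-F(P)=\sum_i\xi_i$, where $\xi_i=\mathbf e_{X_i}-\pi_{np_i}$ and $\|\xi_i\|^2\le2$. Set aside the symbol with $p_i>1/2$, if there is one. Starting from singletons, merge groups of the other symbols as long as a merged group has probability at most $1/2$. This ends with at most three groups.

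For a group of probability $p\le1/2$, compare the law of its counts with that of independent $\mathsf{Poi}(np_i)$ variables. At a count vector with sum $k$, the likelihood ratio is
\[
\frac{\bP(\mathsf{Poi}(n(1-p))=n-k)}{\bP(\mathsf{Poi}(n)=n)},
\]
which is $O(1)$ by Stirling's formula. Under the Poisson law the $\xi_i$ are independent and centered, with $\bE\|\xi_i\|^2\le1-e^{-2np_i}\le2(1\wedge np_i)$. Expanding the fourth power, the sum over the group satisfies
\[
\bE\Big\|\sum\xi_i\Big\|^4\le3\Big(\sum\bE\|\xi_i\|^2\Big)^2+\sum\bE\|\xi_i\|^4\lesssim N^2 .
\]
Hence $\bE_P\|\hat F-F(P)\|^4\lesssim N^2$ in the original model. Splitting at $x=N^{1/4}$ gives $w(x)^2\le N+(4/\ell)^8x^4$, and the lemma follows.

\subsection{Proof of Lemma \ref{lem:transfer}}

Let $\Gamma(\tau)=\sum_i[J(np_i'\tau)-J(np_i\tau)]$. By Lemma~\ref{lem:parseval}, $\int_0^\infty e^{-\tau}\Gamma(\tau)^2d\tau=d^2$. Since $Q[P]-Q[P']=(nt)^{-1}\int_0^1\Gamma(t\tau)q(\tau)\,d\tau$, Cauchy--Schwarz gives the first bound.

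Termwise integration shows that $\int_0^\infty J(\lambda\tau)ye^{-\tau y}d\tau=e^{-\lambda/y}$ for $y>0$. Put
\[
v(\tau)=\int_0^1ye^{-\tau y}dy-e^{-\tau}=\tau^{-2}-e^{-\tau}(1+\tau^{-1}+\tau^{-2}).
\]
Then
\[
\int_0^\infty(1-J(\lambda\tau))v(\tau)\,d\tau=e^{-\lambda}-\int_0^1e^{-\lambda/y}dy=\lambda\int_\lambda^\infty\frac{e^{-y}}y\,dy .
\]
Also $\rho(t\lambda)/t=\int_t^\infty(1-J(\lambda\tau))\tau^{-2}d\tau$. So the second quantity in the lemma equals $n^{-1}|\int_0^\infty\Gamma v_t|$, where $v_t(\tau)=v(\tau)-\tau^{-2}\mathbf 1\{\tau>t\}$. We have $|v_t|\le1$ on $(0,t]$ and $|v_t(\tau)|\le3e^{-\tau}$ for $\tau>t$. Hence $\int_0^\infty e^\tau v_t^2\le e^t+9e^{-t}\le4e^t$, and Cauchy--Schwarz gives the second bound.

\subsection{Proof of Lemma \ref{lem:hp}}

We have $\partial_\tau(\tau\partial_\tau J(\tau u))=-uJ(\tau u)$. Both $\partial_\tau J(\tau u)$ and this derivative are bounded by $u$ in absolute value, so we may differentiate under the integral. This shows that $\int uJ(\tau u)\,d\sigma=0$ on $[0,1]$, the endpoints following by continuity. Next, $\sinc(\omega\sqrt u)$ has bandwidth $\omega$, so $\int\omega\sinc(\omega\sqrt u)\,d\sigma=0$ for $\omega\le2$. Differentiating in $\omega$ gives the claim on cosines.

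The function
\[
u\mapsto\int_u^\infty\frac{1-J(v)}{v^2}\,dv-\int_0^u\frac{J(v)-1+v}{v^2}\,dv
\]
has derivative $-1/u$. Hence there is a constant $c_0$ such that
\begin{equation}\label{eq:rhof}
\rho(u)=f(u)+c_0u+\int_0^1\frac{J(\tau u)-1+\tau u}{\tau^2}\,d\tau .
\end{equation}
The numerator lies between $0$ and $(\tau u)^{5/4}$, so Fubini's theorem applies and gives $\int\rho\,d\sigma=\int f\,d\sigma$. It also gives $\int(Q-c)\,d\sigma=0$.

\subsection{Proof of Lemma \ref{lem:dual}}

By scaling, $\Psi(y)/y$ is the supremum of $\int f\,d\sigma$ over high-pass $\sigma$ with $\|\sigma\|\le1$ and $\int u\,d|\sigma|\le1/y$. This proves the first equality in the second line. By Lemma~\ref{lem:hp}, each supremum is at most the corresponding infimum.

For the converse we work in $C[0,\infty]$, which contains $\rho$ and $\cQ$. For the first line use the seminorm $\mathsf N(G)=\inf\{ay+b:|G(u)|\le a+bu,\ a,b\ge0\}$. For the second use $\mathsf N(G)=\|G\|_\infty$. The infimum in question is the $\mathsf N$-distance $\iota$ from $\rho$ to $\cQ+\bR$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\sigma$ on $[0,\infty]$ that annihilates $\cQ+\bR$ and satisfies
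\[
\int\rho\,d\sigma=\iota,\qquad\left|\int G\,d\sigma\right|\le\mathsf N(G)\quad\text{for all }G\in C[0,\infty].
\]
In the second case $\|\sigma\|\le1$. In the first case $\|\sigma\|\le y$. Testing against $(u\wedge C)G(u)$ with $|G|\le1$, and letting $C\to\infty$, also gives $\int u\,d|\sigma|\le1$ in that case.

Discard any atom at infinity. The functions $\rho-1$ and $\int_0^1J(\tau u)q(\tau)\,d\tau$ vanish there. So $\int(\rho-1)\,d\sigma=\iota$, and $\int J(\tau u)\,d\sigma=0$ for almost every $\tau\in[0,1]$. By continuity the latter holds for every $\tau\in[0,1]$.

It remains to secure the moment of order $5/4$. For small $\eta>0$, let $\sigma^\eta$ be the image of $J(\eta^2u)^5\sigma(du)$ under $u\mapsto(1-5\eta)^2u$. It satisfies the same constraints as $\sigma$, and it has the required moment because $J(u)=O(u^{-1/4})$. For $\tau\le1$, the product $J(\tau(1-5\eta)^2u)J(\eta^2u)^5$ has bandwidth $2$, so $\sigma^\eta$ is high-pass. By Lemma~\ref{lem:hp} and dominated convergence,
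\[
\int f\,d\sigma^\eta=\int(\rho-1)\,d\sigma^\eta\to\iota\qquad(\eta\to0).
\]

\subsection{Proof of Lemma \ref{lem:W}}

The function $\sinc^2(\eta\sqrt u)$ has bandwidth $2\eta$ and is $O(1/u)$. So $W_\eta\in\cQ$ by Lemma~\ref{lem:band}. The upper bound follows from $\sinc^2x\ge(1-x^2/3)_+$.

For the last claim, note that $W_\eta(u)=\eta^{-2}W_1(\eta^2u)$ and $W_1(v)=v+O(v^2)$. Choose $v_0>0$ such that $(1+\epsilon)W_1(v)\ge v$ on $[0,v_0]$. Since $\inf_{v\ge v_0}W_1(v)>0$, we can then choose $\eta$ such that $\eta^{-2}W_1(v)\ge C$ for all $v\ge v_0$.

\subsection{Proof of Lemma \ref{lem:explicit}}

The measure is a divided difference on infinitely many nodes. Wang \cite{Wang} uses a finite divided difference on a similar set of nodes for R\'enyi entropy.

Put $\eta=1/y$, $\zeta=1/\ln y$, $u_k=(k\pi/2)^2$, and
\[
\Phi(z)=z(z-\eta)(z-\zeta)\sinc(2\sqrt z).
\]
This entire function has simple zeros at $0,\eta,\zeta,u_1,u_2,\ldots$ and no others. On the circles $|2\sqrt z|=(k+\frac12)\pi$ we have $|\sin(2\sqrt z)|\gtrsim e^{2|\operatorname{Im}\sqrt z|}$. So $J(\tau z)/\Phi(z)=O(|z|^{-5/2})$ there, for $\tau\in[0,1]$. By the residue theorem, the measure
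\[
\sigma=-(\zeta-\eta)\sum_{z:\Phi(z)=0}\frac{\delta_z}{\Phi'(z)}
\]
annihilates $J(\tau u)$ for all $\tau\in[0,1]$.

We have $\Phi'(u_k)=\frac12(-1)^k(u_k-\eta)(u_k-\zeta)$. The atoms of $u\,\sigma(du)$ at $\eta$, $\zeta$ and $u_k$ are therefore
\[
\frac1{\sinc(2\sqrt\eta)}=1+O(\eta),\qquad-\frac1{\sinc(2\sqrt\zeta)}=-1+O(\zeta),\qquad(-1)^{k+1}\frac{8\zeta}{\pi^2k^2}(1+O(\zeta)),
\]
the last uniformly in $k$. Hence $\int u^{5/4}d|\sigma|=O(1)$, and $\sigma$ is high-pass.

The positive part of $\sigma$ sits at $\eta$ and at the $u_k$ with $k$ odd. By Lemma~\ref{lem:hp}, the negative part has the same mass and first moment. Using $\sum_{k\text{ odd}}k^{-2}=\pi^2/8$, we get
\[
\|\sigma\|=2y+O(1),\qquad\int u\,d|\sigma|=2(1+\zeta+O(\zeta^2)),\qquad\int f\,d\sigma=\ln y-\ln\ln y+o(1).
\]
Since $\zeta\ln y=1$, the measure $\sigma_y=\sigma/\int u\,d|\sigma|$ has all the stated properties.

\subsection{Proof of Lemma \ref{lem:cert}}

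Define $\eta\in(0,1)$ by $(1-\eta)^6=e^{-\epsilon}$, and let
\[
U(u)=(1-\eta)^3u^2\sinc^2\big((1-\eta)\sqrt u\big)\sinc^4\big(\eta\sqrt u/2\big)+\eta\big(1-\sinc^2(\sqrt u/2)\big)^2 .
\]
Each product of sinc functions here has bandwidth at most $2$. Multiplication by $u^2=|x|^4$ does not enlarge the support of the Fourier transform. Also $U(u)-\eta=O(1/u)$. So $U\in\cQ$ by Lemma~\ref{lem:band}.

The function $U$ is bounded, and $0\le U(u)\le u\wedge u^2$. There is a $u_0\in(0,1)$ such that $U(u)\ge(1-\eta)^4u^2$ on $[0,u_0]$. The second term of $U$ ensures that $\inf_{u\ge u_0}U(u)>0$.

With $c_0$ from \eqref{eq:rhof}, set
\[
Q=(1-\eta)\Lambda U-\big(\ln(e\Lambda)+c_0-\epsilon\big)W_1 .
\]
Then $\|Q\|_*\le C_\epsilon\Lambda$. On $(0,1]$ we have $\rho(u)/u=\ln(1/u)+c_0+O(u)$ and $W_1(u)/u=1+O(u)$. Hence
\begin{equation}\label{eq:Du}
\frac{D(u)}u=\ln\frac1{e\Lambda u}+\epsilon+(1-\eta)\Lambda\frac{U(u)}u+O(u\ln\Lambda),\qquad0<u\le1 .
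\end{equation}

We first check that $D\ge0$ for large $\Lambda$. For $u\le u_0$, the last two terms of \eqref{eq:Du} sum to at least $x\triangleq e^{-\epsilon}\Lambda u$. Thus $D(u)/u\ge x-1-\ln x\ge0$. For $u\ge u_0$, the term $(1-\eta)\Lambda U$ dominates the negative term of $Q$, which is $O(\ln\Lambda)$.

For the upper bounds, \eqref{eq:Du} gives
\[
\frac{D(u)}u\le\ln\frac1{e\Lambda u}+\epsilon+\Lambda u,\qquad0<u\le1 .
\]
For $u\le\Lambda^{-2}$ we have $\Lambda u\le\epsilon$, which is the first bound. On $[\Lambda^{-2},1]$ the right side is convex and is at most $\Lambda$ at both ends, so $D(u)\le\Lambda u$. For $u\ge1$,
\[
D(u)\le2+(1-\eta)\Lambda\,(u\wedge\|U\|_\infty)\le\Lambda\,(u\wedge C_\epsilon).
\]

\subsection{Proof of Lemma \ref{lem:Psi}}

The constraints in \eqref{eq:Psi} are jointly convex in $(\sigma,y)$, so $\Psi$ is concave. It is non-negative and non-decreasing by definition. It is finite by Lemma~\ref{lem:dual}, and hence continuous.

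Let $y\to\infty$. Lemma~\ref{lem:explicit} gives the lower bound on $\Psi(y)$. For the upper bound, apply \eqref{eq:linear} with $\Lambda=(1-\epsilon)\ln y$. If $\sigma$ is feasible in \eqref{eq:Psi}, then $\sigma_+$ has mass at most $y/2$ and first moment at most $1/2$. So
\[
\int f\,d\sigma=\int D\,d\sigma\le\int D\,d\sigma_+\le\frac{b+1}2=\frac12(\ln y-\ln\ln y-1)+O(\epsilon).
\]
This proves the expansion at infinity. A concave, non-decreasing and unbounded function is strictly increasing.

It remains to identify $\beta_0\triangleq\lim_{y\to0}\Psi(y)/y$ with $\beta$. This is an instance of Bernstein's limit relation between approximation by polynomials and by entire functions \cite{Ganzburg}, and we give a direct proof. For $K\ge1$, the error of best degree-$K$ approximation of $f$ on $[0,a]$ is $aE_K$.

Let $\sigma$ be high-pass with $\|\sigma\|\le1$, and put $v_K(u)=K^2\sin^2(\sqrt u/K)\in[0,K^2]$. A polynomial of degree $K$ in $v_K$ is a linear combination of the functions $\cos(2j\sqrt u/K)$ with $0\le j\le K$. By Lemma~\ref{lem:hp}, $\sigma$ annihilates it. Hence $\int f(v_K)\,d\sigma\le K^2E_K$. Since $0\le v_K(u)\le u$ and $v_K(u)\to u$, dominated convergence and Lemma~\ref{lem:dual} give $\beta_0\le\liminf_KK^2E_K$.

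Conversely, fix $Q\in\cQ$, $c\in\bR$ and $\kappa\in(0,1)$. By \eqref{eq:rhof} and the integral formula for $J$, the function $G=f-(\rho+Q-c)$ extends to an entire function with
\[
|G(z^2)|\lesssim(1+|z|^4)e^{2|\operatorname{Im}z|}.
\]
Choose $h>0$ with $\kappa\sinh h<h$, and apply Lemma~\ref{lem:ellipse} to the even function $z\mapsto G(\kappa^2K^2z^2)$ at degree $2K$. We obtain a polynomial of degree $K$ that approximates $G$ on $[0,\kappa^2K^2]$ with error $O(K^4e^{2K(\kappa\sinh h-h)})=o(1)$. Therefore
\[
\limsup_{K\to\infty}\kappa^2K^2E_K\le\|\rho+Q-c\|_\infty .
\]
Letting $\kappa\to1$ and using Lemma~\ref{lem:dual} gives $\limsup_KK^2E_K\le\beta_0$. Thus $\beta_0=\beta$.

\end{document}
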